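\documentclass{llncs}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Three Stars Need Linearly Many Bends:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Di Giacomo, Gasieniec, Liotta, and Navarra proved that a $3$-colored point-set embedding of three $n$-vertex stars can be forced to have $\Omega(n^{2/3})$ edges with $\Omega(n^{1/3})$ bends each. We derive their theorem from the non-planarity of $K_{3,3}$ and one double counting. On the same instance, the argument gives $\Omega(n)$ edges with $\Omega(n)$ bends each. This is asymptotically optimal and answers their question about the tightness of the bound.
\end{abstract}

\section{Introduction}

Pach and Wenger~\cite{PW} asked how many bends a planar drawing needs when the position of every vertex is prescribed. They showed that $O(n)$ bends per edge suffice for every planar graph on $n$ vertices (see also Schaefer~\cite{Sch}), and that this order of magnitude can be necessary if the graph has linearly many independent edges.

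In the $k$-colored version of the problem the positions are only partly prescribed. Vertices and points carry one of $k$ colors, and a vertex may occupy any point of its own color. With one color, two bends per edge are enough~\cite{KW}. With two colors, some biconnected planar graphs need $\Omega(n)$ bends on $\Omega(n)$ edges~\cite{BDL}, while outerplanar graphs need only $O(1)$ bends per edge~\cite{DDLMTW}. With three colors, certain outerplanar graphs, called $3$-fans, need an edge with $\Omega(n^{1/3})$ bends~\cite{DDLMTW}.

Di Giacomo, Gasieniec, Liotta, and Navarra~\cite{DGLN,DGLN-journal} carried the last bound over to acyclic graphs. Their main theorem~\cite[Theorem~3]{DGLN} says that three monochromatic $n$-vertex stars, on a suitable point set in convex position, need $\Omega(n^{2/3})$ edges with $\Omega(n^{1/3})$ bends each.\footnote{All comparisons refer to the arXiv version of~\cite{DGLN}; we have not consulted the full text of the journal version~\cite{DGLN-journal}. We know of no other proof of the theorem and of no earlier improvement of its bound.} The proof applies three redrawing lemmas to turn a drawing of the stars into a topological drawing of a $3$-fan. It then converts the curves back into polylines, invokes the lower bound of~\cite{DDLMTW}, and passes from one edge to many by induction. Our contribution is the following.

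\begin{itemize}
\item In Section~\ref{se:stars} we prove this theorem directly. The only result that the proof takes for granted is that $K_{3,3}$ is not planar.
\item The same proof gives at least $n/2-4$ edges with at least $\lfloor n/72\rfloor$ bends each. This matches the upper bound of~\cite{PW} up to a constant factor and settles the first open problem of~\cite{DGLN}.
\end{itemize}

Several ingredients come from earlier work. The instance and its division into triplets are those of~\cite{DGLN}, where the point set is taken from~\cite{DDLMTW}. Bounding bends through intersections with the convex hull goes back to~\cite{PW}. The double counting is the standard way to see that $K_{3,m}$ has quadratic crossing number, a fact due to Zarankiewicz~\cite{Zar} (see also~\cite{Kle} and~\cite[Lemma~1]{Epp}). What we add is the observation that a triplet of leaves, joined along the convex hull, acts as a single vertex adjacent to all three roots.

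\section{Preliminaries}\label{se:preliminaries}

A graph or a finite point set is \emph{$k$-colored} if each of its vertices or points has a color in $\{0,\dots,k-1\}$; adjacent vertices may have the same color. A $k$-colored point set $S$ is \emph{compatible} with a $k$-colored graph $G$ if each color occurs equally often in both. A \emph{$k$-colored point-set embedding} of $G$ on $S$ is a planar drawing of $G$ in which the vertices occupy distinct points of $S$ of their own colors and the edges are polylines. A polyline made of $b+1$ segments has $b$ \emph{bends}.

A set $S$ is in \emph{convex position} if each of its points is a corner of its convex hull. We write $CH(S)$ for the polygon that bounds the hull. A line meets $CH(S)$ either in at most two points or in exactly one side.

\section{Point-set Embeddings of Three Stars}\label{se:stars}

Let $F_n$ be the forest of three stars with $n$ vertices each, in which the star with root $r_i$ has color $i$ throughout ($i=0,1,2$). Let $S_n$ be any set of $3n$ points in convex position, colored $0,1,2,0,1,2,\dots$ along $CH(S_n)$. It splits into $n$ \emph{triplets} of consecutive points colored $0,1,2$. The \emph{bar} of a triplet is the path formed by the two sides of $CH(S_n)$ incident to its middle point. The bars are pairwise disjoint, and a side of $CH(S_n)$ meets only the bars that contain its endpoints. Hence, by convexity,
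\begin{equation}\label{eq:two}
\text{every segment meets at most two bars.}
\end{equation}

Fix a $3$-colored point-set embedding $\Gamma$ of $F_n$ on $S_n$. A \emph{leaf triplet} is a triplet that contains no root; there are at least $n-3$ of them. The \emph{edges of} a leaf triplet are the three edges that join its points to $r_0$, $r_1$, and $r_2$. A leaf triplet $\tau$ \emph{hits} a leaf triplet $\tau'\neq\tau$ if an edge of $\tau$ has a point in common with the bar of $\tau'$.

\begin{lemma}\label{le:hit}
Among any three leaf triplets of $\Gamma$, one hits another.
\end{lemma}

\begin{proof}
Suppose that none of $\tau_0,\tau_1,\tau_2$ hits another, and let $B_0,B_1,B_2$ be their bars. No root lies on these bars. For $i,j\in\{0,1,2\}$, follow the edge from $r_i$ to its leaf in $\tau_j$, and stop at the first point $x_{ij}$ that lies on $B_j$. Since $\tau_j$ hits neither of the other two triplets, the arc so obtained meets $B_0\cup B_1\cup B_2$ only in $x_{ij}$. Since $\Gamma$ is planar, the nine arcs are disjoint except for common roots.

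Thus $x_{0j},x_{1j},x_{2j}$ are three distinct points of $B_j$. Let $w_j$ be the middle one, and extend the arcs ending at the other two along $B_j$ until they reach $w_j$. Now every $r_i$ is joined to every $w_j$, and the nine arcs meet only at common endpoints. This is a planar drawing of $K_{3,3}$, a contradiction.\qed
\end{proof}

\begin{lemma}\label{le:count}
For every positive integer $h$, at least $n-36h-4$ edges of $\Gamma$ have $h$ or more bends.
\end{lemma}

\begin{proof}
Call a leaf triplet \emph{light} if each of its edges has fewer than $h$ bends, and let $m$ be the number of light triplets. The edges of a light triplet consist of at most $3h$ segments in total, so by~\eqref{eq:two} it hits at most $6h$ triplets. Hence there are at most $6hm$ pairs of light triplets in which one hits the other.

If $m\ge 3$, each such pair lies in $m-2$ sets of three light triplets. By Lemma~\ref{le:hit}, every set of three light triplets contains such a pair. Therefore
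\[
\binom{m}{3}\le 6hm\,(m-2),\qquad\text{that is,}\qquad m\le 36h+1 .
\]
The last inequality also holds if $m\le2$. So at least $(n-3)-(36h+1)$ leaf triplets have an edge with $h$ or more bends. These edges end at different leaves and are therefore distinct.\qed
\end{proof}

Taking $h=\lfloor n/72\rfloor$ in Lemma~\ref{le:count} proves the theorem.

\begin{theorem}\label{th:main}
Let $n\ge72$. Every $3$-colored point-set embedding of the forest $F_n$ of three monochromatic $n$-vertex stars on the compatible point set $S_n$ in convex position has at least $n/2-4$ edges with at least $\lfloor n/72\rfloor$ bends each. In particular, it has $\Omega(n^{2/3})$ edges with $\Omega(n^{1/3})$ bends each.
\end{theorem}

Both linear bounds are optimal up to constant factors. Indeed, $F_n$ has only $3n-3$ edges, and a planar graph on $N$ vertices has a planar drawing with $O(N)$ bends per edge for any prescribed distinct vertex positions~\cite{PW}.

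The consequences drawn in~\cite{DGLN} for supergraphs and for more colors improve in the same way.

\begin{corollary}\label{co:more}
Let $n\ge72$ and $3\le k\le 3n$, and let $G$ be a planar graph that has $F_n$ as a spanning subgraph. There are compatible colorings of $G$ and $S_n$ with exactly $k$ colors for which every $k$-colored point-set embedding of $G$ on $S_n$ has at least $n/2-4$ edges with at least $\lfloor n/72\rfloor$ bends each.
\end{corollary}

\begin{proof}
Start from the $3$-colorings of $F_n$ and $S_n$. Pair $k-3$ leaves of $F_n$ with distinct points of their respective colors, and give each pair a new color of its own. An embedding of $G$ that respects the new colors also respects the old ones, so Theorem~\ref{th:main} applies to its restriction to $F_n$.\qed
\end{proof}

For example, $G$ may be the caterpillar obtained by adding the edges $r_0r_1$ and $r_1r_2$ to $F_n$, or the $3$-fan of~\cite{DDLMTW}. For $G=F_n$ and $k=3n$ every vertex position is prescribed, and we obtain a linear lower bound, as in~\cite{PW}, for a graph that has no four independent edges.

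\section{Open Problems}

We have not tried to optimize the constants in Theorem~\ref{th:main}, and it would be interesting to know their best values. Our argument also does not decide the other two questions raised in~\cite{DGLN}: whether a constant number of bends per edge always suffices for $4$-colored paths, and for exactly which $3$-colored caterpillars it does.

\end{document}
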